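\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
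\newcommand{\mrd}{\,\mathrm{d}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\Wick}[1]{{:}#1{:}}

\title{Non-Gaussianity of invariant measures for subcritical SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that parabolic stochastic PDEs on the torus, with additive Gaussian noise and a polynomial non-linearity of any degree $p\ge2$, have no Gaussian invariant measure. The result holds throughout the subcritical regime, for every lift of the noise to a model, and needs no sign, parity or moment condition. We also prove a sharp dichotomy for distribution-valued solutions: their law at a fixed time is either absolutely continuous with respect to the invariant measure of the linear equation, or singular with respect to every Gaussian measure. The second alternative holds for the $\Phi^4_3$ measure.
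\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\textbf{Background.}
Consider, on the torus $\T^d=\R^d/\Z^d$, the equation
\begin{equation}\label{eq:SPDE}
(\partial_t+1-\Delta)u=P(u)+\xi\;,\qquad P(x)=\sum_{j=0}^p a_jx^j\;,\quad a_p\neq0\;,\quad p\ge2\;.
\end{equation}
Here $\xi$ is a centred stationary Gaussian noise, white in time and with spatial covariance $\Cov_\xi$, and $P(u)$ is renormalised when necessary. For white noise, \eqref{eq:SPDE} is the Parisi--Wu dynamic \cite{PW81} of a scalar Euclidean field theory, and a Gaussian invariant measure would describe a free field. For coloured noise no Gibbs formula is available, and information on invariant measures has to come from the equation.

The standard family of examples is $\Cov_\xi=(1-\Delta)^\beta$, for which we set
\begin{equation}\label{eq:exponents}
r=\beta+\frac d2-1\;,\qquad \theta=2-(p-1)r\;.
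\end{equation}
The linear solution has regularity just below $-r$. The equation is subcritical in the sense of \cite{Hai14} when $\theta>0$. For the $p$-th Wick power of the linear solution to exist as a space-time distribution one needs $2pr<d+2$, which follows from $\theta>0$ if $\beta\le0$. The classical argument of Da Prato--Debussche (DPD) \cite{DPD03} covers the smaller range $(2p-1)r<2$, $2pr<d$.

Chandra and Chevyrev \cite{CC25} used the generator equation at stationarity to prove that invariant measures are non-Gaussian in the DPD regime. They assume that $p$ is odd, that solutions are global and obey an a priori bound, and that the invariant measure has suitable moments. For the $\Phi^4_\delta$ models, where $p=3$ and $r=(\delta-2)/2$, their range is $\delta<\frac{14}5$.

\medskip\noindent
\textbf{Our contribution.}
We remove these hypotheses, pass from the DPD regime to the subcritical one, and strengthen the conclusion.
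\begin{itemize}
\item In the DPD regime, for the general covariances of \cite{CC25} and every $P$ of degree $p\ge2$, no invariant measure is Gaussian (Theorem~\ref{thm:DPD}). This includes the case $r\le0$.
\item The same holds for all $r>0$ with $\theta>0$ and $2pr<d+2$ (Theorem~\ref{thm:main}).
\item If in addition $\theta\le d/2$, the law of any solution at any fixed time is singular with respect to \emph{every} Gaussian measure, whatever its mean and covariance (Theorem~\ref{thm:singular}). The threshold is sharp: for $\theta>d/2$ this law is absolutely continuous with respect to the Gaussian law of the linear solution (Proposition~\ref{prop:ac}).
\end{itemize}

The main idea is that a Gaussian measure supplies the estimates needed to rule it out. By the Carbery--Wright inequality, a polynomial which is small on a set of positive Gaussian measure is small in mean square. Almost sure information on the solution therefore becomes moment information on any Gaussian measure that is not singular to its law. We apply this at frequency $N$, where the non-linearity shifts the average of a Hermite polynomial of degree $p+1$ by an amount of order $N^{-\theta}$. A Gaussian measure compatible with the averages of degree one and two can only produce a shift of order $N^{-3\theta/2}$.

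Beyond the DPD regime, a solution is defined relative to a lift of the noise (Definition~\ref{def:lift}). Our theorems hold for every lift, and we do not construct new ones. Known constructions make the results unconditional for $d\le2$, for $\theta>d/2$, for $\beta\ge0$ with $r<4/(2p-1)$, and for $\Phi^4_\delta$ on $\T^3$ with $\delta<\frac{18}5$. In the cases not listed in Remark~\ref{rem:lifts}, the existence of the lift is an input, as the model is in \cite{CMW23,EW24}.

\medskip\noindent
\textbf{Related works.}
Non-Gaussianity of $\Phi^4_3$ goes back to constructive field theory, see e.g.\ \cite{BFS83}. Gubinelli and Hofmanov\'a \cite{GH21} derived it from the dynamic by computing the fourth cumulant at high frequency to first order in the coupling. See \cite{BDFT23,DFT26} for other geometries. Our first order computation follows this idea. A second route is through tail bounds \cite{HS22}, which Duch, Gubinelli and Rinaldi \cite{DGR23} extended to the fractional $\Phi^4_3$ measure in its full subcritical regime. These works treat a defocusing cubic gradient dynamic and rely on its a priori bounds.

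Singularity of $\Phi^4_3$ with respect to the free field is proved in \cite{BG21}, and its singularity under smooth shifts in \cite{ABH26}. The work closest to Theorem~\ref{thm:singular} is that of Hairer, Kusuoka and Nagoji \cite{HKN24}. For $\theta\le d/2$, and assuming a first order expansion of the solution, they prove singularity with respect to the law of the linear solution. Our observable is a frequency-localised version of theirs. What we add is the comparison with arbitrary Gaussian measures, which we have not found in the literature even for $\Phi^4_3$. They also point to the time-shifted Girsanov method \cite{MS05,MRS22} for the converse, and we implement a version of it for the whole range $\theta>d/2$.

\medskip\noindent
\textbf{Article structure.}
Section~\ref{sec:DPD} introduces the comparison lemma and treats the DPD regime. Section~\ref{sec:sub} treats the subcritical regime. We expand the solution in Section~\ref{sec:expansion}, study the observable in Section~\ref{sec:observable}, and prove the main theorems in Section~\ref{sec:nonG}. Appendix~\ref{app:ac} proves absolute continuity for $\theta>d/2$.

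\subsection{Notation}

Let $A=1-\Delta$, with eigenvalues $\omega_k=1+4\pi^2|k|^2$ for $k\in\Z^d$, and let $\scal k=\omega_k^{1/2}$. We write $\Psi$ for the stationary solution of $(\partial_t+A)\Psi=\xi$ and $\nu$ for the law of $\Psi_t$. Its covariance is $\Cov_\nu=\frac12A^{-1}\Cov_\xi$. The spaces $\CC^\alpha=B^\alpha_{\infty,\infty}$ and $H^s$ are the H\"older--Besov and Sobolev spaces on $\T^d$. On space-time, $\CC^\alpha$ is local and parabolically scaled. We fix a smooth, even, compactly supported spatial mollifier $\chi$ and write $\chi^\eps=\eps^{-d}\chi(\cdot/\eps)$.

A \emph{Gaussian measure} $\mfg$ is a probability measure on $\CD'(\T^d)$ under which every $\scal{u,\phi}$ is Gaussian. It may be degenerate, and need not be centred or translation invariant. A \emph{polynomial} on $\CD'(\T^d)$ is a polynomial in finitely many variables $\scal{u,\phi_i}$. We write $\CP_n(\mfg)$ for the closure in $L^2(\mfg)$ of the polynomials of degree at most $n$.

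The Hermite polynomials are given by $e^{tx-\sigma^2t^2/2}=\sum_nH_n^{\sigma^2}(x)t^n/n!$, and $H_n=H_n^1$. If $X,X'$ are jointly Gaussian, $X$ is centred with variance $\sigma^2$, and $f$ is a polynomial, then
\begin{equation}\label{eq:ibp}
\E\big[H_n^{\sigma^2}(X)f(X')\big]=\Cov(X,X')^n\,\E f^{(n)}(X')\;.
\end{equation}

\section{The Da Prato--Debussche regime}\label{sec:DPD}

We begin with the regime in which it is easiest to see how Gaussianity replaces a priori bounds. The Carbery--Wright inequality \cite[Thm.~8]{CW01} gives a universal constant $C$ such that
\begin{equation}\label{eq:CW}
\mfg\big(|Q|\le\eps\|Q\|_{L^2(\mfg)}\big)\le Cn\,\eps^{1/n}
\end{equation}
for every Gaussian measure $\mfg$, every $\eps>0$ and every non-zero $Q\in\CP_n(\mfg)$. (It is stated in finite dimensions with a dimension-free constant, and so passes to the closure.) In particular, a sequence in $\CP_n(\mfg)$ that is Cauchy in probability is Cauchy in $L^2(\mfg)$.

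\begin{lemma}[Comparison]\label{lem:comparison}
Let $\mfg$ be Gaussian and let $\mu$ be a finite measure that is not singular with respect to $\mfg$. Then, for each $n$, uniformly over polynomials $Q$ of degree at most $n$,
\[
\|Q\|_{L^2(\mfg)}\lesssim\|Q\|_{L^1(\mu)}\;.
\]
\end{lemma}

\begin{proof}
Let $m>0$ be the total mass of $\mu\wedge\mfg$ and let $t=2\|Q\|_{L^1(\mu)}/m$. Markov's inequality gives $\mu(|Q|>t)\le m/2$, so that $\mfg(|Q|\le t)\ge m/2$. By \eqref{eq:CW}, $\|Q\|_{L^2(\mfg)}\le(2Cn/m)^nt$.
\end{proof}

The following assumption describes the class of noises in \cite{CC25}.

\begin{assumption}\label{ass:DPD}
The noise is non-zero, and $|\Cov_\nu(x)|\lesssim|x|^\rho$ with $\rho>\max\{-d/p,2\alpha\}$ for some $\alpha\in(-\frac2{2p-1},0)$.
\end{assumption}

We recall the local solution theory from \cite{DPD03} and \cite[Sec.~3.1]{CC25}. Given $u_0\in\CC^\alpha$, independent of the noise at positive times, there is a maximal adapted solution $u=\Psi+v$. At positive times before blow-up, $v$ is continuous with values in $\CC^\gamma$ for some $\gamma>0$. The almost sure limit
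\begin{equation}\label{eq:WickP}
\Wick{P(u_t)}=\lim_{\eps\downarrow0}\sum_{j=0}^pa_jH_j^{\sigma_\eps^2}(\chi^\eps*u_t)\;,\qquad\sigma_\eps^2=\E(\chi^\eps*\Psi_0)(0)^2\;,
\end{equation}
exists in $\CC^{\alpha p}$ and is continuous in $t$. For smooth $\phi$,
\begin{equation}\label{eq:semimart}
\mathrm{d}\scal{u_t,\phi}=\scal{-Au_t+\Wick{P(u_t)},\phi}\mrd t+\mathrm{d}W_t(\phi)\;,
\end{equation}
where $W(\phi)$ is a Brownian motion of variance $\scal{\Cov_\xi*\phi,\phi}$. We call $\mu$ \emph{invariant} if the solution started from $\mu$ almost surely does not blow up and has law $\mu$ at all times.

\begin{lemma}\label{lem:generator}
Suppose that Assumption~\ref{ass:DPD} holds and that $\mu$ is a Gaussian invariant measure, with covariance operator $C$. Then $C$ is compact on $L^2$ and bounded from $L^2$ to $L^{2p}$, and
\begin{equation}\label{eq:top}
\int_{\T^d}(C\phi)^p\,\phi=0\qquad\text{for all }\phi\in L^2\;.
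\end{equation}
\end{lemma}

\begin{proof}
Choose $R$ such that the event $E=\{\|v_1\|_{\CC^\gamma}\le R\}$ has positive probability. The measure $\P(\{u_1\in\cdot\}\cap E)$ is non-zero and bounded by $\mu$. Applying Lemma~\ref{lem:comparison} to it with $Q=\scal{u,\phi}$ gives
\[
\scal{C\phi,\phi}\lesssim\scal{\Cov_\nu*\phi,\phi}+\min\{\|\phi\|_{L^1},\|\phi\|_{H^{-\gamma/2}}\}^2\;.
\]
As $\Cov_\nu\in L^p$, Young's inequality bounds the right-hand side by a multiple of $\|\phi\|_{L^q}^2$, where $q\le2$ is dual to $2p$. By Cauchy--Schwarz and duality, $C\colon L^q\to L^{2p}$ is bounded. The same estimate dominates $C\ge0$ by a Fourier multiplier vanishing at infinity, so $C$ is compact on $L^2$.

Now fix a smooth $\phi$. Tested against $\phi$, the approximations in \eqref{eq:WickP} lie in $\CP_p(\mu)$ and converge almost surely. They therefore converge in $L^2(\mu)$, to a limit $B=\scal{\Wick{P(u)},\phi}$. Let $X$ be the centred version of $\scal{u,\phi}$ under $\mu$, and $\sigma^2$ its variance. Apply It\^o's formula on $[1,2]$ to $H^{\sigma^2}_{p+1}(X)$, using \eqref{eq:semimart}. All terms are integrable, so stationarity yields
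\[
\E_\mu\Big[H_p^{\sigma^2}(X)\big(B-\scal{u,A\phi}\big)+\frac p2H_{p-1}^{\sigma^2}(X)\scal{\Cov_\xi*\phi,\phi}\Big]=0\;.
\]
Since $p\ge2$, \eqref{eq:ibp} shows that only the term containing $B$ contributes. Using \eqref{eq:ibp} once more,
\[
0=\E_\mu\big[H_p^{\sigma^2}(X)B\big]=p!\,a_p\lim_{\eps\downarrow0}\int(\chi^\eps*C\phi)^p\phi=p!\,a_p\int(C\phi)^p\phi\;.
\]
This extends to $\phi\in L^2$ by continuity.
\end{proof}

\begin{theorem}\label{thm:DPD}
Under Assumption~\ref{ass:DPD}, no invariant measure of \eqref{eq:SPDE} is Gaussian.
\end{theorem}

\begin{proof}
Suppose that $\mu$ is Gaussian and invariant. If $C=0$, then $\scal{u_t,\phi}$ is constant for every $\phi$. This contradicts \eqref{eq:semimart}, since the noise is non-zero. So $C$ has a real eigenfunction $e$ with eigenvalue $\lambda>0$, and $e=Ce/\lambda\in L^{2p}$. Insert $\phi=e+se^p$ in \eqref{eq:top} and differentiate at $s=0$. We get
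\[
\lambda^p\|e^p\|_{L^2}^2+p\lambda^{p-1}\scal{C(e^p),e^p}=0\;,
\]
which is impossible because $C\ge0$.
\end{proof}

\begin{remark}
The identity \eqref{eq:top} is the one found in \cite{CC25}, where it is evaluated at $\phi=e$ and $p$ is odd. Differentiating it removes the parity condition.
\end{remark}

\section{The subcritical regime}\label{sec:sub}

In general $\Wick{P(u_t)}$ does not exist at a fixed time, so \eqref{eq:semimart} is not available. We work at high frequencies instead. The following assumption is in force for the rest of the article.

\begin{assumption}\label{ass:sub}
$\Cov_\xi=A^\beta$, and the exponents \eqref{eq:exponents} satisfy $r>0$, $\theta>0$ and $2pr<d+2$.
\end{assumption}

\subsection{First order expansion}\label{sec:expansion}

\subsubsection{Probabilistic theory}

The Fourier modes of $\Psi$ are Ornstein--Uhlenbeck processes with covariance $c_ke^{-\omega_k|t-s|}$, where $c_k=\frac12\omega_k^{\beta-1}\asymp\scal k^{2r-d}$. For $\bk=(k_1,\ldots,k_j)$ write $c_\bk=\prod_ic_{k_i}$ and $\omega_\bk=\sum_i\omega_{k_i}$. Let $\Psi^{:j:}$ be the Wick powers of $\Psi$, viewed as space-time distributions, and let
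\[
Y_t=\int_{-\infty}^te^{-(t-s)A}\Psi_s^{:p:}\mrd s\;.
\]
The next estimates are of a standard kind, see also \cite[Lem.~3.4]{HKN24}.

\begin{lemma}\label{lem:wick}
For $1\le j\le p$, all sufficiently small $\eps\ge0$, and real $f\in L^1(\R)\cap L^2(\R)$,
\begin{equation}\label{eq:wick}
\E\Big|\int f(t)\widehat{\Psi_t^{:j:}}(k)\mrd t\Big|^2\lesssim\|f\|_{L^1}^{2\eps}\|f\|_{L^2}^{2-2\eps}\scal k^{2jr-d-2+2\eps}\;.
\end{equation}
Moreover $\E|\hat Y_t(k)|^2\lesssim\scal k^{2pr-d-4}$. For every $\alpha<-r$, we have $\Psi^{:j:}\in\CC^{j\alpha}$ in space-time and $\Psi,Y\in\CC(\R,\CC^\alpha)$, and the corresponding local norms have moments of all orders.
\end{lemma}

\begin{proof}
By Wick's theorem, the left-hand side of \eqref{eq:wick} equals
\[
j!\sum_{k_1+\dots+k_j=k}c_\bk\iint f(t)f(s)e^{-\omega_\bk|t-s|}\mrd t\mrd s\;.
\]
The double integral is at most $\min\{\|f\|_{L^1}^2,2\|f\|_{L^2}^2/\omega_\bk\}$. Group the terms according to the dyadic size $M$ of $\max_i\scal{k_i}$, so that $M\gtrsim\scal k$ and $\omega_\bk\asymp M^2$. The largest $k_i$ is determined by the others, and $\sum_{\scal l\le 2M}c_l\lesssim M^{2r}$. Hence each group has total weight $\sum c_\bk\lesssim M^{2jr-d}$. Interpolate between the two bounds on the integral and sum over $M$, using $2jr<d+2$, to obtain \eqref{eq:wick}.

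For $Y$, take $\eps=0$ and $f_t=\one_{(-\infty,t]}e^{-\omega_k(t-\cdot)}$. This function satisfies $\|f_t\|_{L^2}^2\lesssim\omega_k^{-1}$ and $\|f_t-f_{t'}\|_{L^2}^2\lesssim|t-t'|$. For a space-time test function $\phi^\lambda$ at scale $\lambda$, the same grouping gives $\E\scal{\Psi^{:j:},\phi^\lambda}^2\lesssim\lambda^{-2jr}$. The regularity statements follow by hypercontractivity and Kolmogorov's criterion, since $2-pr=\theta-r>-r$.
\end{proof}

\subsubsection{Deterministic theory}

Fix $\alpha<-r$ such that
\begin{equation}\label{eq:alpha}
2+(p-1)\alpha>0\qquad\text{and}\qquad\varsigma:=(p-1)\alpha+\min\{0,2+p\alpha\}>-pr\;.
\end{equation}
Both conditions hold for $\alpha$ close to $-r$, because $\varsigma+pr\to\min\{r,\theta\}$ as $\alpha\uparrow-r$. When $\theta>d/2$ we take $\alpha$ as close to $-r$ as needed. We set $\kappa=\varsigma+pr>0$, so that $\varsigma+2=\theta-r+\kappa$.

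Let $\mathscr T$ be the regularity structure of \eqref{eq:SPDE} \cite{Hai14,BHZ19}, with a noise symbol $\Xi$ of degree $|\Xi|=\alpha-2$ and an integration map $\CI$ of order two. As usual, $\alpha$ is chosen so that only polynomials have integer degree. The map $\CI$ represents a compactly supported non-anticipative kernel $K$, which differs from the Green's function of $\partial_t+A$ by a smooth function. Thus $\Psi_\circ=\Psi-K*\xi$ is a smooth Gaussian field. The binomial formula for Hermite polynomials gives polynomials $\pi_{ji}$ such that
\begin{equation}\label{eq:binomial}
(K*\xi)^{:j:}=\Psi^{:j:}+\sum_{i<j}\pi_{ji}(\Psi_\circ)\Psi^{:i:}\;.
\end{equation}

Let $\CW$ be the smallest set that contains $\Xi$, and contains $\CI(\tau_1)\cdots\CI(\tau_p)$ whenever $\tau_1,\ldots,\tau_p\in\CW$ and this product has degree below $-2$. No recentring occurs in these trees, so for any model $\Pi_z\tau=\Pi\tau$ is independent of $z$. Put $\CW_*=\CW\setminus\{\Xi,\CI(\Xi)^p\}$. This set is empty when $(2p-1)\alpha>-4$.

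\begin{definition}\label{def:lift}
A \emph{lift} of $\xi$ is a random, spatially periodic, admissible model $(\Pi,\Gamma)$ on $\mathscr T$, whose local norms have moments of all orders, such that almost surely
\begin{itemize}
\item[(a)] $\Pi_z\Xi=\xi$ and $\Pi_z\CI(\Xi)^j=(K*\xi)^{:j:}$ for $j\le p$;
\item[(b)] $K*\Pi\tau\in\CC(\R,\CC^{|\tau|+2})$ for every $\tau\in\CW_*$.
\end{itemize}
\end{definition}

Condition (b) gives the solution a meaning at fixed times when $\CW_*\neq\emptyset$.

\begin{remark}\label{rem:lifts}
Lifts exist in the following cases, in all of which (b) is void.
\begin{enumerate}
\item $r<2/(2p-1)$. Up to polynomial factors, the trees in (a) are the only ones of negative degree. The model extends to the others by \cite[Prop.~3.31, Thm.~5.14]{Hai14}.
\item $\beta\ge0$ and $r<4/(2p-1)$. Hairer and Steele \cite{HS24} construct the BPHZ model under three conditions: the noise satisfies a spectral gap inequality for perturbations in a parabolic Sobolev space of order $-\beta$; $|\Xi|<-\beta-\frac{d+2}2$; and the other trees have degree above $-\frac{d+2}2$. The first holds because $L^2(\R,H^{-\beta})$ embeds in that space when $\beta\ge0$. The others amount to $\alpha<-r$ and $p\alpha>-\frac{d+2}2$.
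\item $d=p=3$ and $\frac13<r\le\frac12$. The noise satisfies the spectral gap inequality of white noise, so \cite{HS24} applies with $\alpha$ just below $-\frac12$. This choice is allowed by \eqref{eq:alpha}.
\end{enumerate}
If $d\le2$, then $\beta>0$ and $pr<2$, so the second case applies. If $d\ge3$ and $\theta>d/2$, then $(p-1)r<\frac12$, so the first applies.
\end{remark}

From now on a lift is fixed, and $\CR$ denotes its reconstruction operator.

\begin{definition}\label{def:solution}
A \emph{solution} on a possibly random open interval $I$ is a random distribution $u=\CR U$ on $I\times\T^d$. Here $U$ is locally in $\CD^\gamma$ for some $\gamma>-(p-1)\alpha$, the difference $U-\CI(\Xi+P(U))$ is polynomial-valued up to degree $\gamma$, and
\[
(\partial_t+A)u=\xi+\CR P(U)\;.
\]
A probability measure $\mu$ is \emph{invariant} if there is a solution on $(0,\infty)$ with $u_t\sim\mu$ for all $t>0$.
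\end{definition}

The solutions constructed in \cite{Hai14,BCCH21} are of this form up to their blow-up time, for any admissible initial condition. The next lemma shows that $u_t$ is well defined, and verifies the expansion assumed in \cite{HKN24}.

\begin{lemma}\label{lem:expansion}
Let $u$ be a solution on $I$. Then, almost surely, $w=u-\Psi-a_pY$ is a continuous function from $I$ to $\CD'(\T^d)$ which is locally bounded in $\CC^{\theta-r+\kappa}$.
\end{lemma}

\begin{proof}
Since $2+p\alpha>\alpha$, induction shows that every tree in $U$ has degree at least $\alpha$. Hence every tree in $U-\CI(\Xi)$ has degree at least $\min\{0,2+p\alpha\}$, and every tree in $P(U)-a_p\CI(\Xi)^p$ has degree at least $\varsigma$.

Since $(p-1)\alpha>-2$, a tree in $P(U)$ of degree below $-2$ is a product of exactly $p$ factors of negative degree. By induction it belongs to $\CW$ and has a constant coefficient. Therefore
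\[
P(U)=a_p\CI(\Xi)^p+\sum_{\tau\in\CW_*}a_\tau\tau+F\;,
\]
where the $a_\tau$ are constants and $F$ is a modelled distribution of positive order. The components of $F$ have degree at least $\varsigma'$, for some $\varsigma'>-2$ with $\varsigma\le\varsigma'\le(p-1)\alpha$. The reconstruction theorem \cite[Thm.~3.10]{Hai14} gives $\CR F\in\CC^{\varsigma'}$.

Let $w'=w-\sum_{\tau\in\CW_*}a_\tau K*\Pi\tau$. Up to a smooth function,
\begin{equation}\label{eq:w}
(\partial_t+A)w'=\CR F+a_p\big((K*\xi)^{:p:}-\Psi^{:p:}\big)\;.
\end{equation}
The right-hand side is in $\CC^{\varsigma'}$ by \eqref{eq:binomial}. By the interior Schauder estimate, $w'$ is a continuous function of parabolic regularity $\varsigma'+2$. The terms $K*\Pi\tau$ with $a_\tau\ne0$ have $|\tau|\ge\varsigma$ and are controlled by (b).
\end{proof}

For $\theta>d/2$ we will also need moments of $w$. They follow from moments of $u$ in a weak norm, with no use of the sign of $P$.

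\begin{lemma}\label{lem:moments}
Suppose that $p\alpha>-2$. Let $u$ be a solution on $(0,\infty)$ such that $\sup_{s\in[1/2,1]}\E\|u_s\|_{\CC^\alpha}^q<\infty$ for all $q$. Then $\|w_1\|_{\CC^{\theta-r+\kappa}}$ has moments of all orders.
\end{lemma}

\begin{proof}
Here $\CW_*$ is empty. Let $M\ge2$ be a random variable with all moments that bounds, for times in a large compact interval, the norms of the model, of $\Psi$ and $Y$ in $\CC^\alpha$, and of sufficiently many derivatives of $\Psi_\circ$. Put $v=u-\Psi$ and $M_s=M+\|v_s\|_{\CC^\alpha}$. All moments of $M_s$ are bounded uniformly in $s\in[\frac12,1]$.

Write $U=\CI(\Xi)+\Psi_\circ+V$, identifying smooth functions with their Taylor expansions, so that $\CR V=v$. As in \cite[Prop.~7.11]{Hai14}, for times $t>s$,
\begin{equation}\label{eq:fixedpoint}
V=\mathcal G\,\one_{t>s}P\big(\CI(\Xi)+\Psi_\circ+V\big)+e^{-(t-s)A}v_s\;,
\end{equation}
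where $\mathcal G$ is the lift of convolution with the Green's function. Indeed, the two sides have the same non-polynomial part and the same reconstruction.

We view \eqref{eq:fixedpoint} in the space $\CD^{\gamma,\alpha}$ of modelled distributions with a singularity at time $s$. By \cite[Prop.~6.12]{Hai14}, the non-linearity maps this space to $\CD^{\gamma+(p-1)\alpha,p\alpha}$. Since $p\alpha>-2$ and $2+p\alpha>\alpha$, the short time Schauder estimate \cite[Thm.~7.1]{Hai14} maps it back to $\CD^{\gamma,\alpha}$, gaining a positive power of the length of the time interval. The constants in these estimates are polynomial in $M$. (Dividing each tree with $n$ noises by $M^n$ reduces matters to a model of bounded norm.) The contraction argument and the uniqueness statement of \cite[Thm.~7.8]{Hai14} thus give a deterministic $m$ such that
\[
\|V\|_{\CD^{\gamma,\alpha}}\le M_s^m\qquad\text{on the interval }(s,s+2M_s^{-m}]\;.
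\]

Let $h\in(0,\frac12)$ and $s=1-h$. On the event $\{M_s^m\le h^{-1}\}$, the norm of $U$ in $\CD^\gamma$ over $[1-\frac h2,1+h]$ is bounded by a fixed power of $h^{-1}$. So are the norms of $w=v-a_pY$ in $L^\infty_t\CC^\alpha$ and of the right-hand side of \eqref{eq:w} in $\CC^\varsigma$. The interior Schauder estimate gives $\|w_1\|_{\CC^{\varsigma+2}}\le C'h^{-m'}$ on this event, with deterministic $C',m'$. Hence, for every $q$,
\[
\P\big(\|w_1\|_{\CC^{\varsigma+2}}>C'h^{-m'}\big)\le\P\big(M_{1-h}^m>h^{-1}\big)\lesssim h^q\;.\qedhere
\]
\end{proof}

\subsection{A high-frequency observable}\label{sec:observable}

Fix a smooth even function $\varphi\colon\R^d\to[0,1]$, supported in $\{\frac12<|k|<4p\}$ and equal to one on $\{1\le|k|\le2p\}$. We let $N$ range over the sequence $N_n=(8p)^n$, $n\ge1$, so that the functions $\varphi(\cdot/N)$ have disjoint supports. Set
\[
s_N^2=\sum_k\varphi(k/N)^2c_k\asymp N^{2r}\;,
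\]
and let $T_N$ be the Fourier multiplier with symbol $\varphi(k/N)/s_N$. Our observable is the polynomial
\[
S_N(u)=\int_{\T^d}H_{p+1}\big(T_Nu(x)\big)\mrd x\;.
\]
Fix a time $t$ and write $\psi_N=T_N\Psi_t$ and $y_N=T_NY_t$. Each $\psi_N(x)$ is a standard Gaussian, and the fields $\psi_N$ are independent for different $N$. By Lemma~\ref{lem:wick} and hypercontractivity,
\begin{equation}\label{eq:yN}
\|y_N(x)\|_{L^q(\P)}\lesssim N^{-\theta}\qquad\text{for every }q<\infty\;.
\end{equation}

\begin{lemma}\label{lem:bN}
The constant $b_N=\E[H_p(\psi_N(x))y_N(x)]$ satisfies $b_N\asymp N^{-\theta}$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eq:yN}. By Wick's theorem, writing $k=k_1+\dots+k_p$,
\[
b_N=\frac{p!}{s_N^{p+1}}\sum_{k_1,\ldots,k_p}\frac{c_\bk\,\varphi(k/N)\prod_i\varphi(k_i/N)}{\omega_k+\omega_\bk}\;.
\]
All terms are non-negative. If every $k_i/N$ is within distance $\frac12$ of $(\frac32,0,\ldots,0)$, then all factors of $\varphi$ equal one. These terms give $b_N\gtrsim N^{-(p+1)r}N^{pd}N^{p(2r-d)}N^{-2}=N^{-\theta}$.
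\end{proof}

\begin{lemma}\label{lem:variance}
Let $1\le j\le p+1$, and let $(y(x))_{x\in\T^d}$ be a measurable family in the inhomogeneous Wiener chaos of order $j$ of $\xi$. Then
\[
\Var\Big(\int H_j(\psi_N(x))y(x)\mrd x\Big)\lesssim N^{-d}\int\E y(x)^2\mrd x\;.
\]
\end{lemma}

\begin{proof}
Write $\psi_N(x)$ as the Wiener integral of a unit vector $f_x$. Let $D$ be the Malliavin derivative and $D_x=\scal{D,f_x}$. On chaos of bounded order, $D$ and $D_x$ are bounded in $L^2(\P)$, uniformly in $x$ and $N$. The operator $\int f_x\otimes f_x\mrd x$ has the same non-zero eigenvalues as the covariance operator of $\psi_N$, namely $\varphi(k/N)^2c_k/s_N^2\lesssim N^{-d}$. Thus, if $G$ denotes the centred version of the integral in the statement,
\begin{equation}\label{eq:DG}
\int\E(D_xG)^2\mrd x\lesssim N^{-d}\,\E\|DG\|^2\lesssim N^{-d}\,\E G^2\;.
\end{equation}
Gaussian integration by parts gives
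\[
\E G^2=\int\E\big[H_j(\psi_N(x))y(x)G\big]\mrd x=\sum_{i=0}^j\binom ji\int\E\big[D_x^{j-i}y(x)\,D_x^iG\big]\mrd x\;.
\]
The term $i=0$ vanishes, because $D_x^jy(x)$ is deterministic and $G$ is centred. For $i\ge1$, the integrand is bounded by a multiple of $\|y(x)\|_{L^2(\P)}\|D_xG\|_{L^2(\P)}$. We conclude by Cauchy--Schwarz and \eqref{eq:DG}.
\end{proof}

We now evaluate the observable, first on solutions and then under Gaussian measures.

\begin{lemma}\label{lem:solution_side}
Let $E$ be an event on which $u_t=\Psi_t+a_pY_t+w_t$, and suppose that $\one_E\|w_t\|_{\CC^{\theta-r+\kappa}}$ has moments of all orders. Then, uniformly in $N$ and $x$,
\begin{align}
\big\|\one_E\big(H_j(T_Nu_t(x))-H_j(\psi_N(x))\big)\big\|_{L^2(\P)}&\lesssim N^{-\theta}\;,\qquad j=1,2\;,\label{eq:low}\\
\E\,\one_E\big|S_N(u_t)-S_N(\Psi_t)-(p+1)a_pb_N\big|&=o(N^{-\theta})\;.\label{eq:high}
\end{align}
\end{lemma}

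\begin{proof}
On $E$ we have $T_Nu_t=\psi_N+e_N$, where $e_N=a_py_N+T_Nw_t$ and
\[
\|T_Nw_t\|_\infty\lesssim N^{-\theta-\kappa}\|w_t\|_{\CC^{\theta-r+\kappa}}\;.
\]
By \eqref{eq:yN}, $\one_Ee_N(x)$ is $O(N^{-\theta})$ in every $L^q(\P)$, which gives \eqref{eq:low}. Since $H_{p+1}'=(p+1)H_p$, Taylor's formula and H\"older's inequality give
\[
S_N(u_t)=S_N(\Psi_t)+(p+1)a_p\int H_p(\psi_N)y_N\mrd x+O(N^{-\theta-\kappa}+N^{-2\theta})
\]
in $L^1(E,\P)$. By Lemma~\ref{lem:variance}, the integral is $b_N+O(N^{-\theta-d/2})$ in $L^2(\P)$.
\end{proof}

\begin{lemma}\label{lem:gaussian_side}
Let $\mfg$ be Gaussian and put $m_N^{(j)}(x)=\E_\mfg H_j(T_Nu(x))$. Suppose that, for $j=1,2$,
\begin{equation}\label{eq:m}
\|m_N^{(j)}\|_{L^\infty}\lesssim1\qquad\text{and}\qquad\|m_N^{(j)}\|_{L^2}\lesssim N^{-\theta}\;.
\end{equation}
Then $|\E_\mfg S_N|\lesssim N^{-3\theta/2}$.
\end{lemma}

\begin{proof}
Let $X$ be a Gaussian variable and $m_j=\E H_j(X)$. Then
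\[
\E e^{sX-s^2/2}=\exp\big(sm_1+s^2(m_2-m_1^2)/2\big)\;.
\]
Taking the coefficient of $s^{p+1}$ gives $|\E H_{p+1}(X)|\lesssim|m_1|^{p+1}+|m_2|^{(p+1)/2}$. Both exponents are at least $\frac32$, because $p\ge2$. By the first bound in \eqref{eq:m} and Jensen's inequality,
\[
|\E_\mfg S_N|\lesssim\sum_{j=1,2}\int|m_N^{(j)}|^{3/2}\mrd x\le\sum_{j=1,2}\|m_N^{(j)}\|_{L^2}^{3/2}\lesssim N^{-3\theta/2}\;.\qedhere
\]
\end{proof}

\subsection{Non-Gaussianity of the invariant measure}\label{sec:nonG}

Recall that Assumption~\ref{ass:sub} holds and that a lift is fixed. Our first theorem needs neither stationarity nor global existence.

\begin{theorem}\label{thm:singular}
Suppose that $\theta\le d/2$. Let $u$ be a solution on $I$ and let $t\in\R$. Then the measure $\P(u_t\in\cdot\,,\,t\in I)$ is singular with respect to every Gaussian measure.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:expansion}, $\{t\in I\}$ is, up to a null set, the union over integers $R$ of the events
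\[
E=\{t\in I\,,\ \|w_t\|_{\CC^{\theta-r+\kappa}}\le R\}\;.
\]
It suffices to treat $\mu=\P(\{u_t\in\cdot\}\cap E)$ for fixed $R$. Lemma~\ref{lem:solution_side} applies to this event. Suppose that $\mu$ is not singular with respect to a Gaussian measure $\mfg$.

We first check \eqref{eq:m}. By \eqref{eq:low}, the linear polynomials $T_Nu(x)$ are bounded in $L^1(\mu)$, uniformly in $N$ and $x$. By Lemma~\ref{lem:comparison} they are bounded in $L^2(\mfg)$, which gives the first bound. For the second, let $j\in\{1,2\}$, let $g$ be deterministic with $\|g\|_{L^2}\le1$, and put
\[
Q(u)=\int g(x)H_j(T_Nu(x))\mrd x\;.
\]
The variable $Q(\Psi_t)$ is centred, so Lemma~\ref{lem:variance} and \eqref{eq:low} give
\[
\|Q\|_{L^1(\mu)}\lesssim N^{-d/2}+N^{-\theta}\lesssim N^{-\theta}\;.
\]
By Lemma~\ref{lem:comparison}, $|\scal{g,m_N^{(j)}}|=|\E_\mfg Q|\lesssim N^{-\theta}$, uniformly in $g$ and $N$. This proves \eqref{eq:m}.

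Now consider the polynomials of degree $p+1$
\[
\bar S_J=\frac1J\sum_{n=1}^J\frac{S_{N_n}}{b_{N_n}}\;.
\]
Lemmas~\ref{lem:bN} and~\ref{lem:gaussian_side} show that $\E_\mfg\bar S_J\to0$ as $J\to\infty$.

On the other hand, the variables $S_N(\Psi_t)/b_N$ are independent and centred. By Lemma~\ref{lem:variance}, their variances are $O(N^{2\theta-d})$, hence bounded. So $\bar S_J(\Psi_t)\to0$ in $L^2(\P)$, and \eqref{eq:high} gives $\bar S_J\to(p+1)a_p$ in $L^1(\mu)$. Applying Lemma~\ref{lem:comparison} to $\bar S_J-(p+1)a_p$, we find that $\E_\mfg\bar S_J\to(p+1)a_p\neq0$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:sub}, for every lift of $\xi$, no invariant measure of \eqref{eq:SPDE} is Gaussian.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:singular} we may assume that $\theta>d/2$. We claim that then $pr<2$. For $d=1$ this follows from $2pr<3$. For $d\ge2$ we have $(p-1)r<1$, so $pr<p/(p-1)\le2$. Thus $p\alpha>-2$ by our choice of $\alpha$.

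Suppose that $u$ is a solution on $(0,\infty)$ with $u_t\sim\mfg$ for all $t>0$, where $\mfg$ is Gaussian. Lemmas~\ref{lem:wick} and~\ref{lem:expansion} show that $\mfg(\CC^\alpha)=1$. By Fernique's theorem, $\|u_t\|_{\CC^\alpha}$ has moments of all orders, and they do not depend on $t$. By Lemma~\ref{lem:moments}, we can therefore apply Lemma~\ref{lem:solution_side} at $t=1$ with $E$ the whole probability space.

Taking expectations in \eqref{eq:low} gives $\|m_N^{(j)}\|_{L^\infty}\lesssim N^{-\theta}$ for $j=1,2$. Hence $\E_\mfg S_N=O(N^{-3\theta/2})$ by Lemma~\ref{lem:gaussian_side}. Taking expectations in \eqref{eq:high} gives instead
\[
\E_\mfg S_N=(p+1)a_pb_N+o(N^{-\theta})\;.
\]
These two estimates contradict Lemma~\ref{lem:bN}.
\end{proof}

\begin{example}
Take $p=3$ and $r=(\delta-2)/2$ with $\delta>2$, which is the $\Phi^4_\delta$ model. On $\T^3$, Remark~\ref{rem:lifts} provides a lift for all $\delta<\frac{18}5$. Invariant measures are non-Gaussian in this whole range, and singular with respect to every Gaussian measure for $\delta\ge\frac52$. The case $\delta=3$ covers the $\Phi^4_3$ measure, which is invariant by \cite{HM18}. On $\T^4$, Assumption~\ref{ass:sub} and the inequality $\theta\le d/2$ hold for all $\delta\in(2,4)$. Theorem~\ref{thm:singular} then applies to any lift, up to the critical dimension.

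For white noise, Theorem~\ref{thm:singular} also applies unconditionally to $(p,d)=(2,3)$, $(2,4)$ and $(4,3)$, where it describes the law of the solution on the event of survival.
\end{example}

\appendix

\section{Sharpness of the threshold: absolute continuity}\label{app:ac}

We show that the condition $\theta\le d/2$ in Theorem~\ref{thm:singular} cannot be relaxed. As in \cite{MS05,MRS22}, we postpone the effect of the drift in order to apply Girsanov's theorem at a fixed time.

\begin{proposition}\label{prop:ac}
Suppose that Assumption~\ref{ass:sub} holds and $\theta>d/2$. Let $u$ be a solution on $(0,T_*)$. Suppose that $u$ is adapted and $T_*$ is a stopping time, for a filtration to which the noise is adapted and of which its future increments are independent. Then $\P(u_t\in\cdot\,,\,t<T_*)\ll\nu$ for every $t>0$.
\end{proposition}

\begin{proof}
We take $t=1$ to lighten notation, and put $v=u-\Psi$ and $t_n=1-4^{-n}$ for $n\ge1$. Below, $\eps>0$ is small and may decrease from line to line, and implicit constants may be random. We claim that, almost surely on $\{T_*>1\}$,
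\begin{equation}\label{eq:claim}
\sup_{s\in[t_1,1]}\|v_s\|_{H^{1-\beta+\eps}}<\infty\;,\qquad\|v_{t_{n+1}}-v_{t_n}\|_{H^{-\beta}}\lesssim2^{-n(1+\eps)}\;.
\end{equation}

Assume this for now. Let $\mathcal S_n$ be the projection on frequencies $|k|\le2^n$. On $\{t_n<T_*\}$ set $B_n=\mathcal S_nv_{t_n}-\mathcal S_{n-1}v_{t_{n-1}}$, omitting the second term for $n=1$. Otherwise set $B_n=0$. On $\{T_*>1\}$, we have $\sum_nB_n=v_1$, and \eqref{eq:claim} gives $\|B_n\|_{H^{-\beta}}\lesssim2^{-n(1+\eps)}$. Define the adapted process
\[
g_s=\frac{e^{(1-s)A}B_n}{t_{n+1}-t_n}\quad\text{for }s\in[t_n,t_{n+1})\;,\qquad g_s=0\quad\text{for }s<t_1\;.
\]
For such $s$, the operator $e^{(1-s)A}$ is bounded on the range of $\mathcal S_n$, uniformly in $n$. Hence, on $\{T_*>1\}$,
\[
\int_0^1\|g_s\|_{H^{-\beta}}^2\mrd s\lesssim\sum_n4^n\|B_n\|_{H^{-\beta}}^2<\infty\;,\qquad u_1=\Psi_1+\int_0^1e^{-(1-s)A}g_s\mrd s\;.
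\]
Let $g^L$ be $g$, set to zero once $\int\|g\|_{H^{-\beta}}^2$ reaches $L$. The Cameron--Martin space of $\xi$ is $L^2(\R,H^{-\beta})$. By Girsanov's theorem, $\Psi_1+\int_0^1e^{-(1-s)A}g_s^L\mrd s$ has law $\nu$ under a measure equivalent to $\P$. Letting $L\to\infty$ proves the proposition.

It remains to prove \eqref{eq:claim}. As in the proof of Theorem~\ref{thm:main}, $p\alpha>-2$. Since $(\partial_t+A)v=\CR P(U)\in\CC^{p\alpha}$, the function $v$ has parabolic regularity $2+p\alpha\in(0,2)$. The condition $\theta>d/2$ is equivalent to $2-pr>1-\beta$, which gives the first bound. It also forces $d\le3$. If $d=3$, then $\beta<0$, and the second bound follows from the parabolic regularity of $v$:
\[
\|v_s-v_{s'}\|_{\CC^{-\beta+\eps}}\lesssim|s-s'|^{(2+p\alpha+\beta-\eps)/2}\;.
\]

Suppose now that $d\le2$, so that $\beta>0$. Put $\lambda=2^{-n}$ and $J=[t_n,t_{n+1}]$. The first bound in \eqref{eq:claim} gives
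\[
\|v_s-\chi^\lambda*v_s\|_{H^{-\beta}}+\lambda^2\|A\chi^\lambda*v_s\|_{H^{-\beta}}\lesssim\lambda^{1+\eps}\;.
\]
By the equation for $v$, it is enough to show that the function
\[
G(x)=\scal{\CR P(U),\one_J\otimes\chi^\lambda(x-\cdot)}
\]
is $O(\lambda^{1+\eps})$ in $H^{-\beta}$.

Let $\gamma_0=\min\{1,2+p\alpha\}$. Apart from $\CI(\Xi)$ and $\one$, all trees in $U$ have degree at least $\gamma_0$. By reconstruction and \eqref{eq:binomial}, near any point $z$,
\[
\CR P(U)=\sum_{j=0}^p\ell_j(z)\Psi^{:j:}+R_z\;.
\]
Here $\ell_p=a_p$, and the other $\ell_j$ are polynomials in $v$ and $\Psi_\circ$, so they lie in $\CC^{\gamma_0}$. The remainder $R_z$ is $O(\lambda^{\varsigma_0})$ on test functions at scale $\lambda$ centred at $z$, where $\varsigma_0=\min\{(p-1)\alpha+\gamma_0,-\frac12\}$. We have $\varsigma_0>-1$. For $d=2$ this is because $(p-1)r<1$. For $d=1$ it is because $pr<\frac32$, and hence $\gamma_0>\frac12$.

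For $\lambda'\le\lambda$ and centres within distance $O(\lambda)$ of $z$, the model bounds show that $R_z$ is $O(\lambda^{\varsigma_0}(\lambda'/\lambda)^{p\alpha})$ on test functions at scale $\lambda'$. Since $p\alpha>-2$, we can decompose $\one_J$ into smooth dyadic pieces accumulating at its endpoints and sum these bounds. Taking $z=(t_n,x)$, we obtain, uniformly in $x$,
\[
G(x)=\sum_{j=0}^p\ell_j(t_n,x)(\chi^\lambda*W_j)(x)+O(\lambda^{1+\eps})\;,\qquad W_j=\int_J\Psi_s^{:j:}\mrd s\;.
\]
The term $j=0$ is $O(\lambda^2)$. For $j\ge1$, \eqref{eq:wick} with $f=\one_J$ and the Borel--Cantelli lemma give
\[
\|W_j\|_{H^{-\sigma}}\lesssim\lambda^{1+\eps}\qquad\text{for any fixed }\sigma>jr-1\;.
\]
For $j=p$ we take $\sigma=\beta$, which is allowed precisely because $\theta>d/2$. For $j<p$ and $d=1$ we take $\sigma=\frac12<\beta$, and use that multiplication by $\CC^{\gamma_0}$ is bounded on $H^{-1/2}$. For $j<p$ and $d=2$, the same dyadic decomposition gives $\|\chi^\lambda*W_j\|_\infty\lesssim\lambda^{2+j\alpha}\le\lambda^{1+\eps}$. This proves \eqref{eq:claim}.
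\end{proof}

\begin{thebibliography}{BCCH21}

\bibitem[ABH+26]{ABH26}
M.~Abouzaid, A.~J. Blumberg, M.~Hairer, et al.
First Proof. arXiv:2602.05192 (2026).

\bibitem[BCCH21]{BCCH21}
Y.~Bruned, A.~Chandra, I.~Chevyrev, and M.~Hairer.
Renormalising SPDEs in regularity structures. \emph{J. Eur. Math. Soc.} \textbf{23} (2021), 869--947.

\bibitem[BDFT23]{BDFT23}
I.~Bailleul, N.~V. Dang, L.~Ferdinand, and T.~D. T\^o.
$\Phi^4_3$ measures on compact Riemannian $3$-manifolds. arXiv:2304.10185 (2023).

\bibitem[BFS83]{BFS83}
D.~C. Brydges, J.~Fr\"ohlich, and A.~D. Sokal.
A new proof of the existence and nontriviality of the continuum $\varphi^4_2$ and $\varphi^4_3$ quantum field theories. \emph{Comm. Math. Phys.} \textbf{91} (1983), 141--186.

\bibitem[BG21]{BG21}
N.~Barashkov and M.~Gubinelli.
The $\Phi^4_3$ measure via Girsanov's theorem. \emph{Electron. J. Probab.} \textbf{26} (2021). arXiv:2004.01513.

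\bibitem[BHZ19]{BHZ19}
Y.~Bruned, M.~Hairer, and L.~Zambotti.
Algebraic renormalisation of regularity structures. \emph{Invent. Math.} \textbf{215} (2019), 1039--1156.

\bibitem[CC25]{CC25}
A.~Chandra and I.~Chevyrev.
Non-Gaussianity of invariant measures to SPDEs in Da Prato--Debussche regime. arXiv:2501.06612 (2025).

\bibitem[CMW23]{CMW23}
A.~Chandra, A.~Moinat, and H.~Weber.
A priori bounds for the $\Phi^4$ equation in the full sub-critical regime. \emph{Arch. Ration. Mech. Anal.} \textbf{247} (2023), 48.

\bibitem[CW01]{CW01}
A.~Carbery and J.~Wright.
Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} \textbf{8} (2001), 233--248.

\bibitem[DFT26]{DFT26}
A.~Deya, R.~Fukuizumi, and L.~Thomann.
On the parabolic $\Phi^4_3$ model for the harmonic oscillator II: global existence and invariant measures. arXiv:2609.12026 (2026).

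\bibitem[DGR23]{DGR23}
P.~Duch, M.~Gubinelli, and P.~Rinaldi.
Parabolic stochastic quantisation of the fractional $\Phi^4_3$ model in the full subcritical regime. arXiv:2303.18112 (2023).

\bibitem[DPD03]{DPD03}
G.~Da~Prato and A.~Debussche.
Strong solutions to the stochastic quantization equations. \emph{Ann. Probab.} \textbf{31} (2003), 1900--1916.

\bibitem[EW24]{EW24}
S.~Esquivel and H.~Weber.
A priori bounds for the dynamic fractional $\Phi^4$ model on $\T^3$ in the full subcritical regime. arXiv:2411.16536 (2024).

\bibitem[GH21]{GH21}
M.~Gubinelli and M.~Hofmanov\'a.
A PDE construction of the Euclidean $\Phi^4_3$ quantum field theory. \emph{Comm. Math. Phys.} \textbf{384} (2021), 1--75.

\bibitem[Hai14]{Hai14}
M.~Hairer.
A theory of regularity structures. \emph{Invent. Math.} \textbf{198} (2014), 269--504.

\bibitem[HKN24]{HKN24}
M.~Hairer, S.~Kusuoka, and H.~Nagoji.
Singularity of solutions to singular SPDEs. arXiv:2409.10037 (2024).

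\bibitem[HM18]{HM18}
M.~Hairer and K.~Matetski.
Discretisations of rough stochastic PDEs. \emph{Ann. Probab.} \textbf{46} (2018), 1651--1709.

\bibitem[HS22]{HS22}
M.~Hairer and R.~Steele.
The $\Phi^4_3$ measure has sub-Gaussian tails. \emph{J. Stat. Phys.} \textbf{186} (2022), 38.

\bibitem[HS24]{HS24}
M.~Hairer and R.~Steele.
The BPHZ theorem for regularity structures via the spectral gap inequality. \emph{Arch. Ration. Mech. Anal.} \textbf{248} (2024). arXiv:2301.10081.

\bibitem[MRS22]{MRS22}
J.~C. Mattingly, M.~Romito, and L.~Su.
The Gaussian structure of the singular stochastic Burgers equation. \emph{Forum Math. Sigma} \textbf{10} (2022). arXiv:2104.07492.

\bibitem[MS05]{MS05}
J.~C. Mattingly and T.~M. Suidan.
The small scales of the stochastic Navier--Stokes equations under rough forcing. \emph{J. Stat. Phys.} \textbf{118} (2005), 343--364.

\bibitem[PW81]{PW81}
G.~Parisi and Y.~S. Wu.
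Perturbation theory without gauge fixing. \emph{Sci. Sinica} \textbf{24} (1981), 483--496.

\end{thebibliography}

\end{document}
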